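\documentclass[a4paper,12pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\title{Large number of connected components for real algebraic hypersurfaces in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The first part of Hilbert's sixteenth problem leads to the question of how many connected components a nonsingular real hypersurface of degree $d$ in $\RP^n$ can have. The upper bound is of order $d^n$, while the published constructions known to us reach about $(d/2)^n$ in high dimension. We prove that there is a degree $d_0$, independent of $n$, such that at least $\frac{1}{4n}(3d/4)^n$ components occur for every $d\geq d_0$ and every $n$. The proof treats the equations of a polynomial system as weakly coupled patches. As the coupling tends to zero, the system splits into independent equations in exponentially many ways, one for each allocation of the variables to the patches. The compact solution sets of all these disconnected systems persist simultaneously inside the positive cone. We obtain an inequality that converts constructions in low dimension into constructions in all dimensions, and we apply it to real varieties and to stable equilibria of gradient systems. The exact exponential rate is not determined: we place it between $0.757$ and $1$.
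\end{abstract}

\section{Introduction}

The topology of real algebraic hypersurfaces has been studied since the work of Harnack \cite{harnack}, and it is the subject of the first part of Hilbert's sixteenth problem \cite{hilbert}. The most basic invariant is the number of connected components. Let $\beta_n(d)$ be its largest value for a nonsingular real hypersurface of degree $d$ in $\RP^n$, and put
\[
\zeta_n=\liminf_{d\to\infty}\frac{\beta_n(d)}{d^n}.
\]
Harnack's theorem gives $\zeta_2=1/2$. For surfaces, Bihan \cite{bihan} proved $13/36\leq\zeta_3\leq 5/12$. The value of $\zeta_n$ is not known for any $n\geq3$.\\

In high dimension even the exponential order of $\zeta_n$ is open. The Smith--Thom inequality gives $\zeta_n\leq1/2$ for $n\geq 2$ (see \cite{dk}). Itenberg and Viro \cite{iv} constructed hypersurfaces whose total Betti number is asymptotically maximal, but these have only about $d^n/n!$ components. A sum of squares of $n$ univariate polynomials does much better and yields $\zeta_n\geq2^{-n}$. To our knowledge, no published construction improves on the exponential rate $1/2$ of this example; we refer to Bihan \cite{bihan} and Arnal \cite{arnal} for the asymptotic theory. A somewhat better rate is implicit in known results. The real form of Chmutov's folding polynomial in two variables has about $d^2/3$ minima at a common level \cite{chmutov,bls}, and adding copies of it in separate variables gives the rate $3^{-1/2}\approx0.577$.\\

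These examples are \emph{disconnected systems}: the variables fall into independent groups, and the count is a product of local counts. The same structure occurs in population models on several patches, where it has long been used as a starting point for perturbation arguments \cite{km}. Knipl and R\"ost \cite{kr} studied epidemic models in this way. They list the product equilibria of the disconnected patches, including those on the boundary of the nonnegative cone. They then continue these equilibria in a small coupling parameter by the implicit function theorem, and count the ones that move into the cone. We borrow their language of patches, and our argument has a similar outline. In their setting there is a single disconnected system, so continuation cannot give more than the product. The feature we exploit is that one coupled polynomial system can have exponentially many disconnected limits, located at different parts of the boundary of the cone.\\

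The purpose of this paper is to use this observation to prove
\begin{equation}\label{eq:main}
\beta_n(d)\ \geq\ \frac1{4n}\left(\frac{3d}{4}\right)^n\qquad\text{for all } n\geq1,\ d\geq d_0,
\end{equation}
where $d_0$ is an absolute constant (Corollary \ref{cor:main}). This improves the bounds above by a factor exponential in $n$, and it does so for each fixed large degree. It does not determine the growth rate of $\zeta_n$, which remains open.\\

The individual tools are classical. Our degeneration is an instance of Viro's patchworking \cite{viro} in the version for complete intersections due to Sturmfels \cite{sturmfels} and Bihan \cite{bihanci}, and the underlying subdivision is the staircase subdivision of a sum of simplices. Passing from several equations to one by a sum of squares is standard, see for instance \cite{milnor}. Our contribution is to combine these so that \emph{arbitrary} low-dimensional hypersurfaces can be used on all pieces at once, and to show that the number of pieces recovers much of what is lost by squaring. No patchworking theorem is needed for the proofs.\\

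The paper proceeds as follows. Section \ref{sec:form} fixes the notation and introduces cages, the objects that we continue. Section \ref{sec:local} deals with a single patch. The coupled system is analyzed in section \ref{sec:coupled}, and it is turned into one nonsingular hypersurface in section \ref{sec:sos}. The count is carried out in section \ref{sec:count}, and section \ref{sec:appl} contains applications.

\section{Problem formulation}\label{sec:form}

A real hypersurface of degree $d$ in $\RP^n$ is given by a real form of degree $d$ in $x_0,\dots,x_n$. It is nonsingular if the gradient of the form has no nonzero complex root. Clearly $\beta_1(d)=d$, so $\zeta_1=1$. We use three published results.
\begin{enumerate}[(F1)]
\item (Harnack \cite{harnack}.) $\beta_2(d)=\frac12(d-1)(d-2)+1$.
\item (Bihan \cite{bihan}.) The ratio $\beta_3(d)/d^3$ converges as $d\to\infty$, and its limit is at least $13/36$.
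\item (Smith--Thom inequality, see \cite{dk}.) For fixed $n\geq2$ we have $\beta_n(d)\leq\frac12d^n+O(d^{n-1})$.
\end{enumerate}

All constructions take place in the open positive cone $\R^n_{>0}$ of the affine chart $x_0=1$. The solution sets we follow are in general not points, so we keep track of neighborhoods that isolate them.

\begin{definition}
Let $G\colon\R^n_{>0}\to\R^k$ be continuously differentiable. A \emph{cage} for $G$ is a bounded open set $U$ with $\overline U\subset\R^n_{>0}$, such that $G$ has no zero on $\partial U$, and $U$ contains a zero of $G$ at which the Jacobian of $G$ has rank $k$.
\end{definition}

If $U$ is a cage, then the zeros of $G$ in $U$ form a nonempty compact set which is open and closed in the zero set of $G$. Hence $N$ pairwise disjoint cages give at least $N$ compact connected components.

\begin{lemma}\label{lem:cage}
Cages have the following properties.
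\begin{enumerate}[(i)]
\item Let $G(\alpha,x)$ be continuously differentiable on $\R\times\R^n_{>0}$. A cage for $G(0,\cdot)$ is a cage for $G(\alpha,\cdot)$ whenever $|\alpha|$ is small enough.
\item If $U_i\subset\R^{n_i}_{>0}$ is a cage for a scalar function $h_i$, $i=1,\dots,k$, then $U_1\times\dots\times U_k$ is a cage for the map $(z^1,\dots,z^k)\mapsto(h_1(z^1),\dots,h_k(z^k))$.
\item Multiplying the components of $G$ by positive $C^1$ functions does not change the cages. If $\Psi$ is a diffeomorphism of $\R^n_{>0}$ and $U$ is a cage for $G\circ\Psi$, then $\Psi(U)$ is a cage for $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $\partial U$ is compact, so $G(\alpha,\cdot)$ has no zero on it for small $|\alpha|$. Let $x^*\in U$ be a zero of $G(0,\cdot)$ of rank $k$. Choose $k$ coordinates for which the corresponding minor of the Jacobian is nonzero, and freeze the others. The implicit function theorem gives a zero $x(\alpha)$ of $G(\alpha,\cdot)$ that tends to $x^*$ as $\alpha\to0$. For small $|\alpha|$ it lies in $U$, and the minor is still nonzero.

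(ii) At a boundary point of the product we have $z^i\in\partial U_i$ for some $i$, and then $h_i(z^i)\neq0$. Choosing a regular zero of each $h_i$ gives a zero whose Jacobian is block diagonal with $k$ nonzero rows.

(iii) These operations preserve the zeros and the rank of the Jacobian at a zero.
\end{proof}

\section{A single patch and local component numbers}\label{sec:local}

\begin{definition}
The \emph{local component number} $\kappa_j(e)$ is the largest number of pairwise disjoint cages of a real polynomial of degree at most $e$ in $j$ variables.
\end{definition}

This number is finite by Milnor's bound \cite{milnor}, which is recalled in section \ref{sec:appl}. We estimate it through three examples.

\begin{example}\label{ex:points} Points on a line \end{example}
The polynomial $(y-1)(y-2)\cdots(y-e)$ shows that $\kappa_1(e)\geq e$.

\begin{example}\label{ex:grid} A grid of wells \end{example}
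Let $e\geq2$, $L=\lfloor e/2\rfloor$ and
\[
P(y)=\sum_{s=1}^j\ \prod_{l=1}^L(y_s-l)^2.
\]
Consider the open balls of radius $1/3$ centered at the points of $\{1,\dots,L\}^j$. The polynomial $P$ vanishes at their centers and is positive on their boundaries. Choose a regular value $\varepsilon>0$ of $P$ below its minimum on these boundaries. Then each ball is a cage for $P-\varepsilon$, so $\kappa_j(e)\geq\lfloor e/2\rfloor^j$.

\begin{example}\label{ex:smooth} Nonsingular hypersurfaces \end{example}
Let $j\geq2$, and take a nonsingular hypersurface $X$ of degree $e$ in $\RP^j$ with $\beta_j(e)$ components. For a generic real hyperplane $H$, the intersection $X\cap H$ is nonsingular by Bertini's theorem. It has at most $\beta_{j-1}(e)$ components, so at most that many components of $X$ meet $H$. The remaining ones are compact in the affine space $\RP^j\setminus H$, and a translation moves them into $\R^j_{>0}$. Small neighborhoods of them are pairwise disjoint cages. Hence $\kappa_j(e)\geq\beta_j(e)-\beta_{j-1}(e)$.

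\bigskip
From now on we write
\[
a_j=\max\{\zeta_j,\,2^{-j}\},\qquad j\geq 1.
\]

\begin{proposition}\label{prop:local}
For every $j\geq1$ it holds that $\liminf_{e\to\infty}\kappa_j(e)/e^j\geq a_j$. Moreover
\[
a_1=1,\qquad a_2=\tfrac12,\qquad a_3\geq\tfrac{13}{36},\qquad a_4\geq\tfrac1{16}.
\]
\end{proposition}

\begin{proof}
For $j=1$ use Example \ref{ex:points}. For $j\geq2$ use Examples \ref{ex:grid} and \ref{ex:smooth}, noting that $\beta_{j-1}(e)=O(e^{j-1})$ by (F3) and $\beta_1(e)=e$. The numerical values follow from (F1), (F2) and the definition of $a_j$.
\end{proof}

In the next section a patch will receive different sets of variables in different limits. We therefore need one form that has many cages on many coordinate faces at the same time. Fix integers $n\geq1$, $J\geq1$ and $m\geq J+2$, and put
\begin{equation}\label{eq:cj}
c_j=\kappa_j(m-j-1),\qquad j=1,\dots,J.
\end{equation}
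For a form $g(x_0,\dots,x_n)$ and $0\leq a<b\leq n$ we define the restriction
\[
g_{[a,b]}(y_1,\dots,y_{b-a})=g(0,\dots,0,1,y_1,\dots,y_{b-a},0,\dots,0),
\]
where the entry $1$ takes the place of $x_a$.

\begin{lemma}\label{lem:universal}
There is a real form $g(x_0,\dots,x_n)$ of degree $m$ such that $g_{[a,b]}$ has $c_{b-a}$ pairwise disjoint cages whenever $0\leq a<b\leq n$ and $b-a\leq J$.
\end{lemma}

\begin{proof}
For $j\leq J$ choose a nonzero polynomial $p_j(y_1,\dots,y_j)$ of degree at most $m-j-1$ with $c_j$ pairwise disjoint cages, and let
\[
q_j(x_0,\dots,x_j)=x_0^{m-j}\,x_1\cdots x_j\ p_j\!\left(\frac{x_1}{x_0},\dots,\frac{x_j}{x_0}\right).
\]
This is a form of degree $m$, and it is divisible by each of its $j+1$ variables. For $\delta>0$ define
\[
g=\sum_{j=1}^{J}\delta^{J-j}\sum_{s=0}^{n-j}q_j(x_s,\dots,x_{s+j}),
\]
where empty sums are zero.

Let $j=b-a\leq J$. Every summand that involves a variable outside $x_a,\dots,x_b$ vanishes in the restriction to $[a,b]$. Writing $y_0=1$, we get
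\[
\delta^{j-J}g_{[a,b]}(y)=y_1\cdots y_j\,p_j(y)+\sum_{h=1}^{j-1}\delta^{j-h}\sum_{s=0}^{j-h}q_h(y_s,\dots,y_{s+h}).
\]
The right hand side is a polynomial in $(\delta,y)$. At $\delta=0$ it equals $p_j$ multiplied by a function that is positive on $\R^j_{>0}$. By Lemma \ref{lem:cage} (i) and (iii), the chosen cages of $p_j$ are cages of $g_{[a,b]}$ for small $\delta>0$. Only finitely many cages are involved, so one value of $\delta$ works for all of them.
\end{proof}

The form $g$ is kept fixed in the sequel.

\section{Components of the coupled system}\label{sec:coupled}

Let $1\leq k\leq n$. We consider $k$ patches, each carrying one equation, and a coupling parameter $\alpha>0$. With $x_0=1$, the equation of patch $i\in\{1,\dots,k\}$ reads
\begin{equation}\label{eq:patch}\tag{$T_i$}
g_i(x):=g\bigl(x_0,\ \alpha^{-i}x_1,\ \alpha^{-2i}x_2,\ \dots,\ \alpha^{-ni}x_n\bigr)=0.
\end{equation}
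Each $g_i$ is a polynomial of degree at most $m$ in $x_1,\dots,x_n$.

It is helpful to picture the ratios $x_s/x_{s-1}$, $s=1,\dots,n$, as the links of a chain. Patch $i$ responds to the links whose size is of order $\alpha^i$. We are free to decide how many links have each of these sizes.

\begin{definition}
An \emph{allocation} is a $k$-tuple $\mathbf n=(n_1,\dots,n_k)$ of integers with $1\leq n_i\leq J$ and $n_1+\dots+n_k=n$. We put $b_0=0$ and $b_i=n_1+\dots+n_i$. We say that link $s$ belongs to patch $i$, and write $\sigma_s=i$, if $b_{i-1}<s\leq b_i$.
\end{definition}

For an allocation $\mathbf n$ and $\alpha>0$ we define a diffeomorphism $x=\Psi^{\mathbf n}_\alpha(\rho)$ of $\R^n_{>0}$ by
\begin{equation}\label{eq:psi}
\frac{x_s}{x_{s-1}}=\alpha^{\sigma_s}\rho_s,\qquad s=1,\dots,n.
\end{equation}
For fixed $\rho$ the point $\Psi^{\mathbf n}_\alpha(\rho)$ tends to the boundary of the cone as $\alpha\to0$. The next lemma shows that the patches disconnect in this limit.

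\begin{lemma}\label{lem:decouple}
Let $\mathbf n$ be an allocation and $1\leq i\leq k$, and write $a=b_{i-1}$, $b=b_i$. There is a function $G_i(\alpha,\rho)$, polynomial in $\alpha,\rho_1^{\pm1},\dots,\rho_n^{\pm1}$, with the following properties.
\begin{enumerate}[(i)]
\item For $\alpha>0$, the function $g_i\circ\Psi^{\mathbf n}_\alpha$ equals $G_i(\alpha,\cdot)$ multiplied by a positive monomial in $\rho$.
\item $G_i(0,\rho)=g_{[a,b]}\bigl(\rho_{a+1},\ \rho_{a+1}\rho_{a+2},\ \dots,\ \rho_{a+1}\cdots\rho_b\bigr)$.
\end{enumerate}
In particular $G_i(0,\rho)$ depends only on the links that belong to patch $i$.
\end{lemma}

\begin{proof}
Since $g$ is homogeneous of degree $m$, we have
\[
g_i(x)=(\alpha^{-ia}x_a)^m\,g(w_0,\dots,w_n),\qquad w_l=\alpha^{-i(l-a)}\,\frac{x_l}{x_a}.
\]
Substituting \eqref{eq:psi} gives $w_a=1$ and
\[
w_l=\prod_{s=a+1}^{l}\alpha^{\sigma_s-i}\rho_s\quad(l>a),\qquad\qquad
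w_l=\prod_{s=l+1}^{a}\alpha^{i-\sigma_s}\rho_s^{-1}\quad(l<a).
\]
We have $\sigma_s\geq i$ for $s>a$ and $\sigma_s<i$ for $s\leq a$, so all the exponents of $\alpha$ are nonnegative. Hence $G_i(\alpha,\rho):=g(w_0,\dots,w_n)$ is polynomial in $\alpha$ and the $\rho_s^{\pm1}$, and (i) holds.

For $a<l\leq b$ the exponents of $\alpha$ vanish, and $w_l=\rho_{a+1}\cdots\rho_l$. For $l>b$ the product contains the factor with $s=b+1$, where $\sigma_s-i=1$. For $l<a$ it contains the factor with $s=a$, where $i-\sigma_s=1$. Thus at $\alpha=0$ we have $w_l=0$ for all $l\notin[a,b]$, which proves (ii).
\end{proof}

Each allocation therefore has its own disconnected system $G_1(0,\rho)=\dots=G_k(0,\rho)=0$. We denote the sum of the corresponding product counts by
\begin{equation}\label{eq:N}
N_{n,k}=\sum_{\substack{n_1+\dots+n_k=n\\1\leq n_i\leq J}}c_{n_1}c_{n_2}\cdots c_{n_k}.
\end{equation}

\begin{theorem}\label{th:persist}
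For all sufficiently small $\alpha>0$ the map $(g_1,\dots,g_k)$ has $N_{n,k}$ pairwise disjoint cages in $\R^n_{>0}$.
\end{theorem}

\begin{proof}
First we fix an allocation $\mathbf n$. The map
\[
(\rho_{a+1},\dots,\rho_b)\mapsto(\rho_{a+1},\ \rho_{a+1}\rho_{a+2},\ \dots,\ \rho_{a+1}\cdots\rho_b)
\]
is a diffeomorphism of $\R^{b-a}_{>0}$. By Lemmas \ref{lem:universal}, \ref{lem:decouple} (ii) and \ref{lem:cage} (iii), the function $G_i(0,\cdot)$ has $c_{n_i}$ pairwise disjoint cages in the variables of patch $i$. Different patches have disjoint sets of variables, and together they use all $n$ of them. Lemma \ref{lem:cage} (ii) gives $c_{n_1}\cdots c_{n_k}$ pairwise disjoint cages $U$ for $(G_1,\dots,G_k)(0,\cdot)$. These sets do not depend on $\alpha$.

By Lemma \ref{lem:cage} (i), they remain cages for $(G_1,\dots,G_k)(\alpha,\cdot)$ when $\alpha$ is small. By Lemmas \ref{lem:decouple} (i) and \ref{lem:cage} (iii), their images $\Psi^{\mathbf n}_\alpha(U)$ are pairwise disjoint cages for $(g_1,\dots,g_k)$. There are finitely many allocations, so for small $\alpha>0$ this holds for all of them at once.

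It remains to compare different allocations. Choose $R>1$ such that all the sets $U$, for all allocations, lie in $[R^{-1},R]^n$. On $\Psi^{\mathbf n}_\alpha(U)$ we then have
\[
R^{-1}\alpha^{\sigma_s}\leq\frac{x_s}{x_{s-1}}\leq R\,\alpha^{\sigma_s},\qquad s=1,\dots,n.
\]
If $\alpha<R^{-2}$, the intervals $[R^{-1}\alpha^i,R\alpha^i]$, $i=1,\dots,k$, are pairwise disjoint. Two different allocations assign some link $s$ to different patches, so their cages are disjoint. Adding up the counts gives \eqref{eq:N}.
\end{proof}

As an illustration take $n=3$, $k=2$ and $J=2$. The allocations are $(1,2)$ and $(2,1)$, so $N_{3,2}=2c_1c_2\geq(1-o(1))m^3$ as $m\to\infty$. A smooth intersection of two surfaces of degree $m$ has genus $m^2(m-2)+1$, so the construction asymptotically attains Harnack's bound for such curves. Each of the two allocations supplies half of the components.

We record the outcome of this section.

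\begin{corollary}\label{cor:variety}
There are $k$ real polynomials of degree at most $m$ in $n$ variables whose common real zero set has at least $N_{n,k}$ compact connected components.
\end{corollary}

\section{The role of the sum of squares}\label{sec:sos}

We fix $\alpha$ as in Theorem \ref{th:persist}, denote the cages by $W_1,\dots,W_N$ with $N=N_{n,k}$, and put
\begin{equation}\label{eq:F}
F=g_1^2+\dots+g_k^2 .
\end{equation}
This polynomial has degree at most $2m$. It is positive on every $\partial W_r$ and vanishes at some point $z_r\in W_r$.

\begin{theorem}\label{th:hyp}
For every $d\geq2m$ it holds that $\beta_n(d)\geq N_{n,k}$.
\end{theorem}

\begin{proof}
We may assume that $N\geq1$. Choose $\varepsilon>0$ smaller than the minimum of $F$ on $\bigcup_r\partial W_r$. The form
\[
x_0^d\,\bigl(F(x_1/x_0,\dots,x_n/x_0)-\varepsilon\bigr)
\]
has degree $d$. In the chart $x_0=1$ it is positive on each $\partial W_r$ and negative at each $z_r$. These are strict inequalities on compact sets, so they hold for all nearby real forms of degree $d$. The singular forms lie in the zero set of the discriminant, which has empty interior in the space of real forms. We can thus choose a nonsingular form $f$ satisfying the same inequalities.

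Let $W_r'$ be the connected component of $W_r$ that contains $z_r$. It is bounded, and its boundary is a nonempty subset of $\partial W_r$. Hence $f$ takes both signs in $W_r'$, and so it has a zero there. Since $f\neq0$ on $\partial W_r$, the zeros of $f$ in $W_r$ form a nonempty open and closed subset of the real hypersurface $\{f=0\}\subset\RP^n$. This subset contains a connected component of the hypersurface. The sets $W_r$ are pairwise disjoint, so these $N$ components are distinct.
\end{proof}

Squaring doubles the degree, which costs a factor $2^{-n}$ in the normalized count. The price is the same for every $k$, so we may choose the number of patches that makes $N_{n,k}$ largest.

\begin{corollary}\label{cor:recursion}
For all $1\leq k\leq n$,
\[
\zeta_n\ \geq\ 2^{-n}\sum_{\substack{n_1+\dots+n_k=n\\ n_i\geq1}}a_{n_1}\cdots a_{n_k}
\ \geq\ 2^{-n}\sum_{\substack{n_1+\dots+n_k=n\\ n_i\geq1}}\zeta_{n_1}\cdots\zeta_{n_k}.
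\]
\end{corollary}

\begin{proof}
Take $J=n$ and $m=\lfloor d/2\rfloor$ in Theorem \ref{th:hyp}. By \eqref{eq:cj} and Proposition \ref{prop:local}, $\liminf_{d\to\infty}c_j/d^j\geq2^{-j}a_j$. Divide \eqref{eq:N} by $d^n$ and let $d\to\infty$.
\end{proof}

For $k=n$ there is only one allocation, and we recover $\zeta_n\geq2^{-n}$. Other values of $k$ give a gain already in small dimension. For $n=6$, $k=4$ and for $n=10$, $k=7$ we get
\[
2^6\zeta_6\geq4\cdot\tfrac{13}{36}+6\cdot\tfrac14=\tfrac{53}{18},\qquad
2^{10}\zeta_{10}\geq7\cdot\tfrac1{16}+42\cdot\tfrac{13}{72}+35\cdot\tfrac18=\tfrac{595}{48}.
\]

\section{When the dimension is large --- counting the allocations}\label{sec:count}

The degree $m$ in section \ref{sec:local} has to be large in comparison with $J$ only, and not in comparison with $n$. This is why the following estimate is uniform in the dimension.

\begin{theorem}\label{th:growth}
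Let $J\geq1$ and $0<t\leq1$ satisfy
\begin{equation}\label{eq:cond}
a_1t+a_2t^2+\dots+a_Jt^J>1,
\end{equation}
and let $0<C<t^{J-1}$. There is a $d_0$ such that for all $d\geq d_0$ and all $n\geq1$, with $m=\lfloor d/2\rfloor$,
\[
\beta_n(d)\ \geq\ \max_{1\leq k\leq n}N_{n,k}\ \geq\ \frac Cn\left(\frac d{2t}\right)^n.
\]
\end{theorem}

\begin{proof}
The first inequality is Theorem \ref{th:hyp}. For the second one put $\tau=2t/d$. For fixed $j$ we have $(m-j-1)\tau\to t$ as $d\to\infty$, so Proposition \ref{prop:local} yields
\[
\liminf_{d\to\infty}c_j\tau^j\geq a_jt^j,\qquad j=1,\dots,J.
\]
Using \eqref{eq:cond} and $a_1=1$, we can choose $d_0\geq2J+4$ such that for $d\geq d_0$
\begin{equation}\label{eq:renewal}
\sum_{j=1}^Jc_j\tau^j\geq1\qquad\text{and}\qquad(c_1\tau)^l\geq C\quad\text{for }l=0,\dots,J-1.
\end{equation}
These conditions do not involve $n$.

Let $u_0=1$ and $u_n=\sum_{k=1}^nN_{n,k}$ for $n\geq1$. We claim that $u_n\tau^n\geq C$ for all $n\geq 0$. For $n\leq J-1$ this follows from \eqref{eq:renewal}, because $u_n\geq c_1^n$. For $n\geq J$ we sort the allocations by their last entry and obtain $u_n=\sum_{j=1}^Jc_ju_{n-j}$. By induction and \eqref{eq:renewal},
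\[
u_n\tau^n=\sum_{j=1}^J(c_j\tau^j)\,(u_{n-j}\tau^{n-j})\ \geq\ C\sum_{j=1}^Jc_j\tau^j\ \geq\ C .
\]
This proves the claim. At least one of the $n$ terms in $u_n$ is at least $u_n/n$, which completes the proof.
\end{proof}

We now insert the known values. With $J=4$ and $t=2/3$, Proposition \ref{prop:local} gives
\begin{equation}\label{eq:numbers}
\sum_{j=1}^4a_jt^j\ \geq\ \frac23+\frac29+\frac{26}{243}+\frac1{81}=\frac{245}{243}>1,\qquad t^3=\frac8{27}>\frac14.
\end{equation}
Using $a_j\geq2^{-j}$ for all $j\geq4$ allows a slightly smaller value of $t$. For $t=0.6605$ we have
\[
t+\frac{t^2}2+\frac{13}{36}\,t^3+\frac{(t/2)^4}{1-t/2}>1.0004 .
\]
Hence \eqref{eq:cond} holds for some finite $J$, and here $1/(2t)>0.757$. We summarize these findings in our main result.

\begin{corollary}\label{cor:main}
There is an absolute constant $d_0$ such that for every $d\geq d_0$ and every $n\geq1$ there exists a nonsingular real hypersurface of degree $d$ in $\RP^n$ with at least
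\[
\frac1{4n}\left(\frac{3d}4\right)^n
\]
connected components. Moreover,
\[
0.757\ <\ \liminf_{n\to\infty}\zeta_n^{1/n}\ \leq\ \limsup_{n\to\infty}\zeta_n^{1/n}\ \leq\ 1.
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{th:growth} with the two choices of parameters above, taking $C=1/4$ in the first. The upper bound follows from (F3).
\end{proof}

Bihan's theorem (F2) affects only the value of the constant. If we replace it by the trivial estimate $a_3\geq1/8$, then \eqref{eq:cond} still holds for $J=4$ and $t=7/10$. Harnack's theorem alone therefore gives the rate $5/7$.

It is essential for the rate $3/4$ that the local polynomials $p_j$ are arbitrary. The hypersurfaces of \cite{iv} have normalized component count $1/j!$. With these as the only input, the left hand side of \eqref{eq:cond} is a partial sum of $e^t-1$, and the rate obtained is $1/(2\ln2)\approx0.721$.

\section{Application to real varieties and gradient systems}\label{sec:appl}

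\subsection{Varieties defined by equations of bounded degree}

Milnor \cite{milnor} proved that the common real zero set of any family of polynomials of degree at most $m$ in $n$ variables has total Betti number at most $m(2m-1)^{n-1}$. The same bound then holds for the number of components. A grid of points has $m^n$ components.

\begin{theorem}
There is an $m_0$ such that for all $m\geq m_0$ and $n\geq1$, some subset of $\R^n$ defined by at most $n$ polynomial equations of degree at most $m$ has at least $\frac1{4n}(3m/2)^n$ compact connected components.
\end{theorem}

\begin{proof}
Apply Theorem \ref{th:growth} with $d=2m$, the parameters in \eqref{eq:numbers} and $C=1/4$. Then use Corollary \ref{cor:variety} for the maximizing value of $k$.
\end{proof}

\subsection{Stable equilibria}

Consider the population model
\begin{equation}\label{eq:pop}
\frac{\mathrm d}{\mathrm dt}x_l=-x_l\,\frac{\partial V}{\partial x_l}(x),\qquad l=1,\dots,n,
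\end{equation}
where the potential $V$ is a polynomial of degree at most $d$. If the species do not interact, that is, $V=\sum_lV_l(x_l)$, then there are at most $\lfloor d/2\rfloor^n$ linearly stable positive equilibria. Interaction can increase this number by an exponential factor.

\begin{theorem}
For all $d\geq d_0$ and $n\geq1$ there is a real polynomial $V$ of degree at most $d$ with at least $\frac1{4n}(3d/4)^n$ nondegenerate local minima in $\R^n_{>0}$. Each of them is a linearly stable equilibrium of \eqref{eq:pop} and of the gradient system $\dot x=-\nabla V(x)$.
\end{theorem}

\begin{proof}
Take $F$ from \eqref{eq:F}, with $m=\lfloor d/2\rfloor$, $J=4$ and the value of $k$ that maximizes $N_{n,k}$. By Theorem \ref{th:growth} and \eqref{eq:numbers}, the number of cages $W_r$ is at least $\frac1{4n}(3d/4)^n$.

By Sard's theorem, the map $\nabla F$ has regular values $\xi\in\R^n$ arbitrarily close to $0$. For such a $\xi$, all critical points of $V(x)=F(x)-\xi\cdot x$ are nondegenerate. If $\xi$ is small enough, then $V(z_r)<\min_{\partial W_r}V$ for every $r$. The minimum of $V$ over $\overline{W_r}$ is thus attained at some $\hat x\in W_r$, and the Hessian $H$ of $V$ at $\hat x$ is positive definite.

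The Jacobian of the gradient system at $\hat x$ is $-H$. The Jacobian of \eqref{eq:pop} is $-DH$ with $D=\operatorname{diag}(\hat x)$, and it is similar to the negative definite matrix $-D^{1/2}HD^{1/2}$. In both cases all eigenvalues are negative.
\end{proof}

\section{Conclusion}

We have studied the largest number of connected components of a real hypersurface of degree $d$ in $\RP^n$ when the dimension is large. Splitting the variables into independent groups gives a product of local counts. We constructed a weakly coupled system in which every allocation of the variables to $k$ equations appears as a disconnected limit. The compact solution sets of all these limits persist together, and they stay apart because they live at different scales. The product is thereby replaced by a sum of exponentially many products. After passing to a single equation, this raises the lower bound from about $(d/2)^n$ to $\frac1{4n}(3d/4)^n$, uniformly in the dimension.\\

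Corollary \ref{cor:recursion} and Theorem \ref{th:growth} also link the low-dimensional problem to the high-dimensional one: any improvement of the lower bound for $\zeta_3$ or $\zeta_4$ improves the exponential rate. The method has a ceiling, however. By (F3) we have $a_j\leq1/2$ for $j\geq2$, so for $t<1$ condition \eqref{eq:cond} forces $t+t^2/(2-2t)>1$, that is, $t>2-\sqrt2$. Theorem \ref{th:growth} can therefore never give a rate above $(2+\sqrt2)/4\approx0.854$. We do not know whether $\zeta_n^{1/n}$ tends to $1$, or whether $\zeta_n$ decays exponentially.

\end{document}
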